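# The Wick–Burgers equation: optimal data, optimal index, and a local dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaligotla and Lototsky solved the one-dimensional Wick–Burgers equation in a Kondratiev space $(\mathcal S)_{-1,-n}$ with an unspecified index $n$. They also showed, for one family of examples, that $(\mathcal S)_{-1}$ cannot be replaced by $(\mathcal S)_{-\rho}$ with $\rho<1$. We sharpen their theorem in three ways. First, we prove existence and uniqueness under a necessary and sufficient condition on the initial value, in every dimension and with boundary conditions. Second, in one dimension we show that $n$ grows at most logarithmically with the time horizon and the size of the data, and that this rate is attained. Third, for locally Gevrey coefficients we prove a dichotomy on every open subset of space-time: either $u_x$ is Gaussian, or $u$ belongs to no space $(\mathcal S)_{-\rho}$ with $\rho<1$. In particular, the solution driven by additive space-time white noise is not a Hida distribution on any open set.

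## 1. Introduction

### 1.1. Setting

Let $\xi_1,\xi_2,\dots$ be independent standard Gaussian variables. For a finitely supported multi-index $\alpha$, put $H_\alpha=\prod_kH_{\alpha_k}(\xi_k)$, where $H_j$ is the monic Hermite polynomial of degree $j$. The Wick product is defined by $H_\alpha\diamond H_\beta=H_{\alpha+\beta}$.

As in [KL], fix $1<q_1\le q_2\le\cdots$ with $\sum_k q_k^{-1}<1$. Then $Z:=\sum_\alpha q^{-\alpha}<\infty$. For a Banach space $E$ and $0\le\rho\le1$, the space $(\mathcal S)_{-\rho,-n}(E)$ consists of the series $u=\sum u_\alpha H_\alpha$ with
$$\|u\|_{-\rho,-n;E}^2=\sum_\alpha(\alpha!)^{1-\rho}q^{-n\alpha}\|u_\alpha\|_E^2<\infty .$$
The union over $n$ is $(\mathcal S)_{-\rho}(E)$. For $\rho=0$ these are the Hida distributions, which include all square-integrable random elements of a Hilbert space.

We write $\mathfrak u=u_0$ for the mean and $u_k$ for the coefficient of $\xi_k$. We call $u$ *Gaussian* if $u_\alpha=0$ for all $|\alpha|\ge2$. All data are real.

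The equation of [KL] is
$$u_t+u\diamond u_x=u_{xx}+f+\sum_k(M_ku+g_k)\diamond\xi_k,\qquad u(0)=\varphi,\tag{1}$$
on $(0,T)\times G$, where $G=\mathbb R$ or $G=\mathbb T=\mathbb R/2\pi\mathbb Z$. Here $f,g_k\in L^2((0,T)\times G)$, and $M_k=a_k\partial_x^2+b_k\partial_x+c_k$ has bounded measurable deterministic coefficients. The sup norms of $a_k,b_k,c_k$ and the $L^2$ norm of $g_k$ are bounded by a fixed power of $q_k$.

### 1.2. Previous results

The main theorem of Kaligotla and Lototsky [KL, Theorem 3.3] gives a unique solution of (1) in $(\mathcal S)_{-1,-n}(L^2(0,T;H^2))$, bounded in time in $(\mathcal S)_{-1,-n}(H^1)$, for some $n$. It assumes the following.

- $\varphi\in(\mathcal S)_{-1}(H^1)$ and $\varphi_0\in H^2$.
- On the line, $\varphi_0\in L^1$ and $f=F_x$, with $F$ and $F_x$ bounded and Hölder continuous.
- On the circle, $f=0$.

Forcing on the circle, Dirichlet and Neumann conditions, and higher dimensions are left open there. The index $n$ is not estimated. The proof requires it to be of the order of the logarithm of a parabolic regularity constant, for which Gronwall's lemma gives a bound exponential in $T$.

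The Catalan-number method of [KL] was also used by Mikulevicius and Rozovskii for the Wick Navier–Stokes equations [MR]. Lee and Rozovskii [LR] studied the long-time behaviour of those equations under stationary noise. Levajković, Pilipović, Seleši and Žigić treated Wick-polynomial and Wick-analytic reaction terms [L1, L2]. These works bound the chaos coefficients from above.

In the other direction, [KL, Theorem 3.2] shows that the solution lies in no $(\mathcal S)_{-\rho}(L^2(0,T;H^2(\mathbb R)))$ with $\rho<1$ when $f=g_k=M_k=0$ and $\varphi=\xi_1\phi$, $0\ne\phi\in C_c^\infty(\mathbb R)$. The proof uses the Hopf–Cole formula, as does the related blow-up result [PS] for the complex Burgers equation. I know of no earlier result of this kind for (1) with a noise term, and of no local one.

### 1.3. New results

The first theorem concerns the system
$$u_t+\sum_{j=1}^d u^j\diamond\partial_ju=\Delta u+f+\sum_k(M_ku+g_k)\diamond\xi_k,\qquad u(0)=\varphi .\tag{2}$$
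Let $G$ be $\mathbb R^d$, $\mathbb T^d$, or a smooth bounded domain with homogeneous Dirichlet or Neumann conditions. Fix a finite $p\ge2$ with $p>d$. Let $\mathcal D\subset W^{2,p}(G;\mathbb R^d)$ be the domain of the Laplacian in $L^p$, and set
$$Y=L^p((0,T)\times G),\qquad X=W^{1,p}(0,T;L^p)\cap L^p(0,T;\mathcal D),\qquad X_0=(L^p,\mathcal D)_{1-1/p,p}.$$
The space $X_0$ is the trace space of $X$, and we include $\sup_t\|v(t)\|_{X_0}$ in the norm of $X$. For equation (1) we always take $p=2$, so that $X_0=H^1$.

Assume that $f\in Y$, that the $M_k:X\to Y$ are bounded linear operators, and that for some $\Lambda\ge2$ and $\sigma\ge0$,
$$\|M_k\|+\|g_k\|_Y\le\Lambda q_k^\sigma .\tag{3}$$
A solution is a series that satisfies the equation coefficient by coefficient. For (1), this is equivalent to the $S$-transform formulation [KL, Theorem 4.1].

**Theorem 1 (optimal data).** *Equation (2) has a solution in $(\mathcal S)_{-1}(X)$ if and only if $\varphi\in(\mathcal S)_{-1}(X_0)$, and the solution is unique. In particular, the conclusion of [KL, Theorem 3.3] holds on the line and on the circle for every $f\in L^2((0,T)\times G)$ and every $\varphi\in(\mathcal S)_{-1}(H^1)$.*

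**Theorem 2 (optimal index).** *Consider (1). Suppose that the number $\Lambda$ in (3) also bounds $T$, $\|f\|_Y$ and $\|\varphi\|_{-1,-\ell;H^1}$, where $\ell\ge0$. Then*
$$\|u-\mathfrak u\|_{-1,-n;X}\le1\qquad\text{for all}\quad n\ge2\sigma+\ell+2+C\log\Lambda,$$
*where $C$ depends only on $(q_k)$.*

*The logarithm is optimal. On both $\mathbb R$ and $\mathbb T$ there are smooth data, independent of $T$, such that for all large $T$ the hypotheses hold with $\Lambda=T$ and $\sigma=\ell=0$, while $u\in(\mathcal S)_{-1,-n}(X)$ forces*
$$n\ge\frac{2\log T}{3\log q_1}.$$

Say that $u$ is *maximally singular* on an open set $O\subset(0,T)\times G$ if there are $N$ and $\varepsilon>0$ such that
$$\|u_\alpha\|_{L^2(O)}\ge\varepsilon^{|\alpha|}\quad\text{for infinitely many $\alpha$ supported in }\{1,\dots,N\}.$$
Theorem 1 gives the upper bound $C^{|\alpha|+1}$ for these $\alpha$, so in this case geometric bounds are the best possible. Since $\alpha!\ge|\alpha|!\,N^{-|\alpha|}$, a maximally singular $u$ belongs to no $(\mathcal S)_{-\rho}(L^2(O))$ with $\rho<1$.

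A function $v$ is *Gevrey in $O$* if on each compact subset it satisfies $|\partial_{t,x}^\gamma v|\le A^{|\gamma|+1}(|\gamma|!)^s$ for all $\gamma$ and some $A,s$.

**Theorem 3 (local dichotomy).** *Let $u$ solve (1), with any $\varphi\in(\mathcal S)_{-1}(H^1)$. Suppose that each of $f,a_k,b_k,c_k,g_k$ is Gevrey in an open set $O$, with no uniformity in $k$ required. Then either $u$ is maximally singular on $O$, or $u_x$ is Gaussian on $O$.*

*If $a_k=b_k=c_k=0$ on $O$ for all $k$, then in the second alternative $u_x$ is deterministic on $O$.*

On the line this gives a classification.

**Corollary 4.** *Let $G=\mathbb R$, and let the coefficients and free terms be Gevrey in $(0,T)\times\mathbb R$. The following are equivalent.*

1. *$u\in(\mathcal S)_{-\rho}(Y)$ for some $\rho<1$.*
2. *$u$ is Gaussian.*
3. *$\varphi$ is Gaussian, and $(u_ju_k)_x=M_ju_k+M_ku_j$ for all $j,k\ge1$.*

The Gaussian alternative does occur. Let $v_t=v_{xx}$ with $v(0)=e^{-x^2}$. Then $u=v\xi_1$ solves (1) with $b_1=v$ and all other coefficients and free terms equal to zero.

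Space-time white noise is $\dot W=\sum_k e_k\xi_k$. As in [KL], the orthonormal basis $(e_k)$ consists of products of trigonometric functions of $t$ with Hermite or trigonometric functions of $x$. We order it by total degree. The $C^1$ and $H^1$ norms of $e_k$ then grow polynomially in $k$, and $q_k>k$, so (3) holds for all the noise terms below.

**Corollary 5.** *Let $f=0$ and $G=\mathbb R$ or $\mathbb T$. In each of the following cases, the solution of (1) is maximally singular on every nonempty open set.*

- *(a) There is no noise term, and $\varphi\in(\mathcal S)_{-1}(H^1)$ is neither deterministic nor independent of $x$.*
- *(b) The noise term is $\dot W$ or $\partial_x\dot W$, and $\varphi\in(\mathcal S)_{-1}(H^1)$ is arbitrary.*
- *(c) The noise term is $\dot W\diamond u_x$ or $(\dot W\diamond u_x)_x$, and $\varphi\in H^1$ is deterministic and nonconstant.*

Part (a) contains [KL, Theorem 3.2]. Part (c) covers the random transport and random viscosity models that motivated [KL].

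Theorem 1 follows from standard tools. The main new results are Theorems 2 and 3, which are one-dimensional. I do not know whether Theorem 3 holds for merely measurable coefficients.

## 2. Proof of Theorem 1

We use maximal $L^p$-regularity for the heat equation (see [PrS]): the map $v\mapsto(v_t-\Delta v,v(0))$ is an isomorphism $X\to Y\times X_0$, and its inverse is bounded uniformly over subintervals of $(0,T)$.

Since $p\ge2$ and $p>d$, we have $X_0\subset W^{1,p}\subset L^\infty$. Hence $B(v,w)=(v\cdot\nabla)w$ is a bounded bilinear map $X\times X\to Y$. On a time interval of length $\tau$, its norm is at most $C\tau^{1/p}$.

**Lemma 6.** *For $f\in Y$ and $\varphi_0\in X_0$, the problem*
$$\mathfrak u_t+B(\mathfrak u,\mathfrak u)=\Delta\mathfrak u+f,\qquad\mathfrak u(0)=\varphi_0$$
*has a unique solution in $X$. With*
$$Lv=v_t-\Delta v+B(\mathfrak u,v)+B(v,\mathfrak u),$$
*the map $\mathcal Lv=(Lv,v(0))$ is an isomorphism $X\to Y\times X_0$.*

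*Proof.* The contraction principle gives uniqueness and local existence, for a time depending only on bounds for $\|\varphi_0\|_{X_0}$ and $\|f\|_Y$. It remains to bound $\|\mathfrak u(t)\|_{X_0}$ a priori.

Let $w\in X$ solve the heat equation with data $(f,\varphi_0)$. Then $w$ is bounded and $\nabla w\in L^p(0,T;L^\infty)$. The difference $v=\mathfrak u-w$ satisfies
$$v_t-\Delta v+(\mathfrak u\cdot\nabla)v=-(\mathfrak u\cdot\nabla)w,\qquad v(0)=0.$$
The drift $\mathfrak u$ is bounded on compact subintervals of the interval of existence, so the weak maximum principle applies to each component. It gives
$$\|\mathfrak u(t)\|_\infty\le\|w(t)\|_\infty+C\int_0^t\|\nabla w\|_\infty\|\mathfrak u\|_\infty\,ds.$$
By Gronwall's lemma, $\mathfrak u$ is uniformly bounded. Maximal regularity now gives
$$\|\mathfrak u(t)\|_{X_0}^p\le C+C\int_0^t\|\mathfrak u\|_{X_0}^p\,ds,$$
and Gronwall's lemma gives the required bound.

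Finally, $\|B(\mathfrak u,v)(t)+B(v,\mathfrak u)(t)\|_{L^p}\le C\|v(t)\|_{X_0}$. So $\mathcal L$ can be inverted by a Neumann series on each of finitely many short intervals. ∎

In place of the Catalan recursion we use the weighted $\ell^1$ norms
$$|v|_m=\sum_\alpha q^{-m\alpha}\|v_\alpha\|,$$
in the spirit of Våge's inequality for the Wick product (see [HØUZ]). We have
$$\|v\|_{-1,-2m}\le|v|_m\le Z^{1/2}\|v\|_{-1,-(2m-1)},\tag{4}$$
the second inequality by Cauchy–Schwarz. The Wick extension $B^\diamond(v,w)=\sum B(v_\alpha,w_\beta)H_{\alpha+\beta}$ of any bounded bilinear map satisfies
$$|B^\diamond(v,w)|_m\le\|B\|\,|v|_m|w|_m.\tag{5}$$

Let $\varphi\in(\mathcal S)_{-1}(X_0)$, and write $u=\mathfrak u+v$, where $v$ has mean zero. Equation (2) is equivalent to
$$v=\mathcal L^{-1}\Big(-B^\diamond(v,v)+\sum_k\big(M_k(\mathfrak u+v)+g_k\big)\diamond\xi_k,\ \ \varphi-\varphi_0\Big).\tag{6}$$
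The coefficient of $H_\alpha$ on the right involves only the $v_\beta$ with $|\beta|<|\alpha|$. This proves uniqueness.

Let $K\ge1$ bound both $\|B\|$ and $\|\mathcal L^{-1}\|$, and put
$$\eta_m=\sum_kq_k^{-m}\big(\|M_k\|(1+\|\mathfrak u\|_X)+\|g_k\|_Y\big)+|\varphi-\varphi_0|_m.$$
Choose $\ell\ge0$ with $\varphi\in(\mathcal S)_{-1,-\ell}(X_0)$, and let $m_0=\sigma+1+\ell/2$. No term of $\eta_m$ has chaos order zero. Therefore (3) and (4) give, for $m\ge m_0$,
$$\eta_m\le q_1^{-(m-m_0)}\Big(\Lambda(1+\|\mathfrak u\|_X)+Z^{1/2}\|\varphi\|_{-1,-\ell;X_0}\Big).\tag{7}$$

Choose $m$ with $\eta_m\le1/(8K^3)$, and set $\delta=1/(4K^2)$. On the ball $\{v:v_0=0,\ |v|_m\le\delta\}$, the right side of (6) has mean zero and norm at most $K(K\delta^2+\eta_m)\le\delta$. Its Lipschitz constant is at most $K(2K\delta+\eta_m)\le5/8$. So it has a fixed point, and by (4),
$$\|u-\mathfrak u\|_{-1,-2m;X}\le1\qquad\text{whenever }\eta_m\le1/(8K^3).\tag{8}$$
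The condition on $\varphi$ is necessary because the trace $X\to X_0$ is bounded.

It remains to check uniqueness in the class $(\mathcal S)_{-1}(L^2_tH^2_x)$ used in [KL] for (1). The map $(v,w)\mapsto vw_x$ is bounded from $L^2_tH^2_x\times L^2_tH^2_x$ to $L^1_tL^2_x$. By (5) and the equation, a solution in this class lies in $(\mathcal S)_{-1}(C_tL^2_x)$. The same map is bounded from $C_tL^2_x\times L^2_tH^2_x$ to $Y$. Hence $u_t\in(\mathcal S)_{-1}(Y)$, and so $u\in(\mathcal S)_{-1}(X)$. ∎

## 3. Proof of Theorem 2

In this section $\|\cdot\|$ is the $L^2(G)$ norm, and $A\lesssim1$ means $A\le\Lambda^C$ with an absolute constant $C$. We have $Lv=v_t-v_{xx}+(\mathfrak uv)_x$, and the norm of $B$ is at most $C\sqrt T$. By (7) and (8), the upper bound follows once we show
$$\|\mathfrak u\|_X\lesssim1,\qquad\|\mathcal L^{-1}\|_{Y\times H^1\to X}\lesssim1.$$
We obtain these bounds without the exponential loss of Gronwall's lemma.

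**The mean.** The energy identity gives $\|\mathfrak u(t)\|\le\|\varphi_0\|+\sqrt T\|f\|_Y\lesssim1$. The inequalities $\|v_x\|_\infty^2\le2\|v_x\|\|v_{xx}\|$ and $\|v_x\|^2\le\|v\|\|v_{xx}\|$ give
$$\|\mathfrak u\mathfrak u_x\|\le\sqrt2\,\|\mathfrak u\|^{5/4}\|\mathfrak u_{xx}\|^{3/4}.$$
Test the equation with $-\mathfrak u_{xx}$ and use Young's inequality:
$$\frac d{dt}\|\mathfrak u_x\|^2+\|\mathfrak u_{xx}\|^2\le C\big(\|\mathfrak u\|^{10}+\|f\|^2\big).$$
Integrating, and reading $\mathfrak u_t$ from the equation, we get $\|\mathfrak u\|_X\lesssim1$.

**The linearization.** Let $Lv=F$ with $\|F\|_Y+\|v(0)\|_{H^1}\le1$. Write $v=w+y$, where $w$ solves the heat equation with data $(F,v(0))$. The energy estimates give $\|w\|_X\lesssim1$. The remainder satisfies
$$Ly=J:=-\mathfrak u_xw-\mathfrak uw_x,\qquad y(0)=0.$$
Both $\mathfrak u$ and $w$ are bounded in $H^1$, so $\sup_t(\|J\|_{L^1}+\|J\|)\lesssim1$.

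Kato's inequality gives $|y|_t-|y|_{xx}+(\mathfrak u|y|)_x\le|J|$. On the circle, integrate this in $x$. On the line, test it with $e^{-\varepsilon\sqrt{1+x^2}}$ and let $\varepsilon\to0$. In both cases
$$\|y(t)\|_{L^1}\le\int_0^t\|J\|_{L^1}\,ds\lesssim1.$$

Put $A=1+\sup|\mathfrak u|^2\lesssim1$. Testing $Ly=J$ with $y$ gives
$$\frac d{dt}\|y\|^2+\|y_x\|^2\le A\|y\|^2+\|J\|^2.$$
Poincaré's inequality on intervals of length comparable to $A^{-1/2}$ gives Nash's inequality in the form
$$A\|y\|^2\le\|y_x\|^2+CA^{3/2}\|y\|_{L^1}^2.$$
Hence $\frac d{dt}\|y\|^2\lesssim1$, and so $\sup_t\|v\|\lesssim1$.

Finally, test $Lv=F$ with $-v_{xx}$:
$$\frac d{dt}\|v_x\|^2+\|v_{xx}\|^2\le2\|F\|^2+C\|\mathfrak u\|_X^2\big(\|v\|^2+\|v\|\|v_{xx}\|\big).$$
Absorb $\|v_{xx}\|$ by Young's inequality, integrate, and read $v_t$ from the equation. This gives $\|v\|_X\lesssim1$ and proves the upper bound.

**Optimality.** We use only $\xi_1$. Let $U(z)=\sum_ju_{(j,0,0,\dots)}z^j$. If $u\in(\mathcal S)_{-1,-n}(X)$, then $z\mapsto U(T,x;z)$ is holomorphic in $|z|<q_1^{-n/2}$ for every $x$.

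In each example, $V$ is a positive solution of the heat equation, so $\mathfrak u=-2V_x/V$ solves the unforced Burgers equation. We take $\varphi=\mathfrak u(0)$. Coefficients and free terms not mentioned are zero. Every complex zero of $V(T,\cdot)$ is a pole of $\mathfrak u(T,\cdot)$.

*On the circle,* take $g_1=1$ and $V=2+e^{-t}\cos x$. Then $U_t+UU_x=U_{xx}+z$. By uniqueness, for small real $z$,
$$U(t,x;z)=zt+\mathfrak u(t,x-zt^2/2).$$
At $(t,x)=(T,\pi)$, the right side has a pole at $z=2iT^{-2}\operatorname{arcosh}(2e^T)$.

*On the line,* take $b_1=1$ and $V=1+(1+t)^{-1/2}e^{-x^2/(4+4t)}$. In the same way, $U(t,x;z)=\mathfrak u(t,x+zt)$. At $(t,x)=(T,0)$, this has a pole where
$$z^2T^2=-(4+4T)\big(\tfrac12\log(1+T)+i\pi\big).$$

In both cases the pole satisfies $|z|\le T^{-1/3}$ for large $T$. Hence $q_1^{-n/2}\le T^{-1/3}$, which is the asserted lower bound. ∎

## 4. Proof of Theorem 3

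Assume that $u$ is not maximally singular on $O$. Fix a finitely supported real sequence $\zeta$, and restrict the $S$-transform to the complex line through $\zeta$:
$$U(z)=\sum_{n\ge0}U_nz^n,\qquad U_n=\sum_{|\alpha|=n}\zeta^\alpha u_\alpha.$$
By our assumption, $U$ is an entire function with values in $L^2(O)$. Since $u\in(\mathcal S)_{-1}(X)$, the series also converges absolutely in the complexification of $X$ for small $|z|$. For such $z$,
$$U_t+UU_x=(1+za)U_{xx}+zbU_x+zcU+f+zg,\tag{9}$$
where $a=\sum\zeta_ka_k$, and $b,c,g$ are defined likewise. These are finite sums, so they are Gevrey in $O$.

We will show that $U_x$ is a polynomial in $z$ of degree at most one, and that it is independent of $z$ if $a=b=c=0$. Since $\zeta$ is arbitrary, this proves the theorem.

Equation (9) need not be parabolic for large $z$, so we use parabolicity only near $z=0$. There it shows that $U$ is well approximated by polynomials in $(t,x)$. The three circles theorem carries this approximation to large $z$, and Markov's inequality then plays the role of the lemma on the logarithmic derivative. The overall scheme is modelled on the Malmquist and Clunie arguments for complex differential equations [La].

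Below, $C$ and $\varepsilon$ denote large and small positive constants that may change from line to line.

### 4.1. Gevrey bounds for small $z$

**Lemma 7.** *Each point of $O$ is the centre of a closed square $Q\subset O$ for which there are $\delta,A,s>0$ with*
$$\|\partial^\gamma U(z)\|_{L^\infty(Q)}\le A^{|\gamma|+1}(|\gamma|!)^s\qquad\text{for all $\gamma$ and all }|z|\le\delta.\tag{10}$$

*Proof.* We use the classical method of nested domains. Let $Q_k$ be the concentric dilate of $Q$ by the factor $1+1/(k+1)$, with $Q$ so small that $Q_0\subset O$. Choose $\delta$ such that $\|U(z)\|_X\le C$ and $|za|\le\frac12$ for $|z|\le\delta$. Then $U$ is bounded, and $U_x$ is bounded in $L^\infty_tL^2_x$.

Let $\|v\|_W$ be the sum of the space-time $L^2$ norms of $v,v_x,v_{xx},v_t$. Uniformly in $k$, we have $W(Q_k)\subset L^\infty(Q_k)$, and hence $\|vw_x\|_2\le C\|v\|_W\|w\|_W$ on $Q_k$. Put
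$$\mathcal Pv=v_t-(1+za)v_{xx}+(U-zb)v_x+(U_x-zc)v.$$

For $v$ compactly supported in the interior of $Q_0$, Plancherel's theorem gives $\|v_t\|_2^2+\|v_{xx}\|_2^2=\|v_t-v_{xx}\|_2^2$. The lower-order part of $\mathcal Pv$ has $L^2$ norm at most $C(\|v\|_2+\|v_x\|_2)$. Using $|za|\le\frac12$ and $\|v_x\|_2^2\le\|v\|_2\|v_{xx}\|_2$, we get
$$\|v\|_W\le C(\|\mathcal Pv\|_2+\|v\|_2).$$

Apply this to $\chi^2v$, where $\chi$ is supported inside $Q_{k-1}$, equals $1$ on $Q_k$, and satisfies $|\nabla^j\chi|\le Ck^{2j}$ for $j\le2$. The commutator $[\mathcal P,\chi^2]v$ is bounded by $C(k^4|v|+k^2|\chi v_x|)$. Integration by parts gives, with norms taken on $Q_{k-1}$,
$$\|\chi v_x\|_2^2\le2\|\chi^2v\|_W\|v\|_2+Ck^4\|v\|_2^2.$$
After absorbing terms, we obtain
$$\|v\|_{W(Q_k)}\le C\big(\|\mathcal Pv\|_{L^2(Q_{k-1})}+k^4\|v\|_{L^2(Q_{k-1})}\big).\tag{11}$$

The same estimate, applied successively to difference quotients, shows that $U(z)$ is smooth in the interior of $Q_0$. Let $N_k=\max_{|\gamma|=k}\|\partial^\gamma U\|_{W(Q_k)}$. Let $A_0\ge1$ and $s\ge4$ be common Gevrey constants for $a,b,c,f,g$ on $Q_0$. Differentiating (9) and applying (11) gives, for $k\ge1$,
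$$N_k\le C\Big[k^4N_{k-1}+A_0^k(k!)^s+\sum_{j=1}^k\binom kjA_0^j(j!)^sN_{k-j}+\sum_{j=1}^{k-1}\binom kjN_jN_{k-j}\Big].$$

Put $m_k=N_k/(k!)^s+A_0^k$. Since $N_0\le C$, we get $m_1\le C$ and
$$m_k\le C\sum_{j=1}^{k-1}m_jm_{k-j}\qquad(k\ge2).$$
Comparison with the Catalan numbers gives $Cm_k\le(4Cm_1)^k$. The embedding $W\subset L^\infty$ now gives (10). ∎

By (10) and Cauchy's estimate, $\|U_n\|_{H^{2j}(Q)}\le C_j\delta^{-n}$. We also have $\|U_n\|_{L^2(Q)}^{1/n}\to0$. The interpolation inequality
$$\|U_n\|_{H^j}^2\le C_j\|U_n\|_{L^2}\|U_n\|_{H^{2j}}$$
shows that $\|U_n\|_{H^j(Q)}^{1/n}\to0$ for every $j$. Thus $U$ is entire with values in every $C^j(Q)$, and (9) holds on $Q$ for all $z\in\mathbb C$.

### 4.2. Two cases and a choice of radii

Put $w=U_x$ and $h=w_x-zc_x$. Differentiating (9) in $x$ gives
$$Uh+w^2=S,\qquad S:=\partial_x\big[(1+za)w_x+zbw+f+zg\big]+zcw-w_t.\tag{12}$$

Write $y=(t,x)$. Every nonempty open subset of $O$ contains a closed square $Q$ on which the conclusions of §4.1 hold, together with one of the following.

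- **Case I.** $h(y;z)=0$ for all $y\in Q$ and all $z\in\mathbb C$.
- **Case II.** There is $z_0$ with $|z_0|\le1$ and $\min_{y\in Q}|h(y;z_0)|>0$.

The functions $\partial_xU_n$ are continuous on $O$, so it suffices to prove our claim on each such square. From now on, norms are taken on $Q$ unless indicated otherwise.

Let $|z|=r\ge2$. Put $\lambda=\sqrt r$ if $a=b=c=0$ on $Q$, and $\lambda=r$ otherwise. Equations (9) and (12) give the pointwise bounds
$$|UU_x|\le C\Big(\lambda^2+\lambda\sum_{|\gamma|\le2}|\partial^\gamma U|\Big),\qquad|S|\le C\big(\lambda^2+\lambda\|w(z)\|_{C^2}\big).\tag{13}$$

Define the increasing function
$$\mu(r)=\log\Big(r+\max_{|z|=r}\|w(z)\|_{C^2}\Big)\ge\log r.$$
Call $r$ *good* if $\mu(re^{2/\mu(r)})\le2\mu(r)$. There are arbitrarily large good radii, by Borel's classical argument. Otherwise, starting from a large $r_0$, the sequence $r_{j+1}=r_je^{2/\mu(r_j)}$ would satisfy $\mu(r_j)\ge2^j\mu(r_0)$. It would then be bounded while $\mu(r_j)\to\infty$, which is impossible.

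Fix a large good $r$, and write
$$\mu=\mu(r),\qquad r'=re^{1/\mu},\qquad R=re^{2/\mu}.$$
All constants below are independent of $r$. Set $V=w$ in Case I and $V=U$ in Case II. We claim that
$$\max_{|z|=r'}\|V(z)\|_\infty\le e^{C\mu^2}.\tag{14}$$

In Case I this holds because $r$ is good. In Case II, fix $y\in Q$, and let $\langle\cdot\rangle$ denote the average over $|z|=R$. On that circle, $|h|$ and $|S-w^2|$ are at most $e^{C\mu}$. The Poisson kernel at $z_0$ lies between $1/3$ and $3$, so subharmonicity gives
$$-C\le\log|h(y;z_0)|\le3\langle\log^+|h|\rangle-\tfrac13\langle\log^+|1/h|\rangle.$$
Hence $\langle\log^+|1/h|\rangle\le C\mu$. Since $U=(S-w^2)/h$, it follows that $\langle\log^+|U|\rangle\le C\mu$. The function $\log^+|U(y;\cdot)|$ is subharmonic, so on $|z|=r'$,
$$\log^+|U(y;z)|\le\frac{R+r'}{R-r'}\,C\mu\le C\mu^2.$$
This proves (14).

### 4.3. Polynomial approximation on good circles

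Let $\Pi_j$ be the space of complex polynomials of degree at most $j$ in each of $t$ and $x$. Let $E_j(v)$ be the distance from $v$ to $\Pi_j$ in $C(Q)$. We use two classical facts [Ch].

- **Markov's inequality.** On a square of side $l$, each first partial derivative of $P\in\Pi_j$ is bounded by $2j^2l^{-1}\max|P|$.
- **Jackson's theorem.** For $j\ge2k\ge2$,
$$E_j(v)\le C(\log j)^2(C/j)^k\max_{|\gamma|=k}\|\partial^\gamma v\|_\infty,$$
with $C$ independent of $j$ and $k$. This follows from the one-variable theorem by Chebyshev interpolation in each variable. The logarithms are the Lebesgue constants.

Take $k=\lfloor\varepsilon j^{1/s}\rfloor$ for large $j$ and use (10). This gives
$$E_j(V(z))\le Ce^{-\varepsilon j^{1/s}}\qquad(|z|=\delta).$$

Now $E_j(V(z))$ is the norm of an entire function with values in the quotient Banach space $C(Q)/\Pi_j$. Apply Hadamard's three circles theorem with radii $\delta<r<r'$. The inner circle has weight
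$$\frac{\log(r'/r)}{\log(r'/\delta)}\ge\varepsilon\mu^{-2}.$$
Together with (14), this gives
$$E_j(V(z))\le\exp\big(C\mu^2-\varepsilon\mu^{-2}j^{1/s}\big)\qquad(|z|=r).$$

Put $D=\lceil\mu^{6s}\rceil$. For $j\ge D$ we have $j^{1/(2s)}\ge\mu^3$. So for large $r$, the last bound is at most $\exp(-j^{1/(2s)})$.

Fix $z$ with $|z|=r$, and let $P_j\in\Pi_j$ be best approximations of $V(z)$. By Markov's inequality, for large $r$,
$$\sum_{j\ge D}\|P_{j+1}-P_j\|_{C^3}\le C\sum_{j\ge D}j^6e^{-j^{1/(2s)}}\le1.$$
Thus $P=P_D$ satisfies
$$P\in\Pi_D,\qquad\|V(z)-P\|_{C^3}\le1.\tag{15}$$

### 4.4. Using the nonlinearity

We show that
$$\|w(z)\|_{C^2}\le C\lambda D^{12}\qquad(|z|=r).\tag{16}$$

*Case I.* By (15) and Markov's inequality,
$$\|w\|_{C^2}\le CD^4(1+\|w\|_\infty).$$
Since $w^2=S$, (13) gives $\|w\|_\infty^2\le C(\lambda^2+\lambda\|w\|_{C^2})$. Together these imply $\|w\|_\infty\le C\lambda D^4$, and (16) follows.

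*Case II.* By (15), the first inequality of (13) also holds for $P$, with a larger constant:
$$|PP_x|\le C\Big(\lambda^2+\lambda\sum_{|\gamma|\le2}|\partial^\gamma P|\Big).\tag{17}$$
Let $m=\max_Q|P_x|$. If $m=0$, then (16) follows from (15), so assume $m>0$.

Markov's inequality gives $|\nabla P_x|\le CD^2m$ on $Q$. So there is a closed square $Q^*\subset Q$ of side $\varepsilon D^{-2}$ on which $|P_x|\ge m/2$. Let $y^*$ maximize $|P|$ on $Q^*$, and put $\nu=|P(y^*)|$. Markov's inequality on $Q^*$ gives
$$m\le CD^4\nu,\qquad\sum_{|\gamma|\le2}|\partial^\gamma P(y^*)|\le CD^8\nu.$$

Evaluating (17) at $y^*$ gives $\nu m\le C(\lambda^2+\lambda D^8\nu)$. Multiply by $m/\nu$ and use $m/\nu\le CD^4$:
$$m^2\le C(\lambda^2D^4+\lambda D^8m).$$
Therefore $m\le C\lambda D^8$. By (15) and Markov's inequality on $Q$, we have $\|w\|_{C^2}\le C(1+D^4m)$, which proves (16).

*Conclusion.* By (16), $e^\mu\le Cr\mu^{72s}$. Hence $\mu\le2\log r$ for all large good $r$. Substituting this into (16), we obtain
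$$\max_{|z|=r}\|U_x(z)\|_\infty\le C\lambda(\log r)^{72s}$$
along a sequence $r\to\infty$. Cauchy's estimate gives $\partial_xU_n=0$ on $Q$ for all $n\ge2$ when $\lambda=r$, and for all $n\ge1$ when $\lambda=\sqrt r$. ∎

## 5. Proofs of the corollaries

### Proof of Corollary 4

Assume statement 1. By Theorem 3, $u_\alpha(t,\cdot)$ is constant for $|\alpha|\ge2$. It lies in $L^2(\mathbb R)$, so it vanishes, and statement 2 holds. Conversely, statement 2 implies statement 1 with $\rho=0$, because $\alpha!=1$ for $|\alpha|\le1$.

In (6), the source terms of chaos order two are, up to a factor $1/2$ when $j=k$,
$$M_ju_k+M_ku_j-(u_ju_k)_x.$$
So statement 2 implies statement 3. If statement 3 holds, all coefficients of order two vanish. Every source term of order at least three contains a coefficient of order at least two. By induction, all higher coefficients vanish too. ∎

### Proof of Corollary 5

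We first record a standard consequence of the Hopf–Cole transformation.

**Lemma 8.** *Let $f=0$, let $v\in X$ satisfy $Lv=0$, and let $t>0$. Then $\mathfrak u(t,\cdot)$ and $v(t,\cdot)$ are real analytic. If $\mathfrak u(t,\cdot)$ is constant, so is $\varphi_0$. If $v(t,\cdot)=0$, then $v(0)=0$.*

*Proof.* Lift to $\mathbb R$ if $G=\mathbb T$. Both equations are conservation laws, so there are potentials $\Phi,\Psi=O(1+|x|)$ with
$$\Phi_x=\mathfrak u,\quad\Phi_t=\mathfrak u_x-\tfrac12\mathfrak u^2,\qquad\Psi_x=v,\quad\Psi_t=v_x-\mathfrak uv.$$
Then $V=e^{-\Phi/2}$ and $V\Psi$ are exponentially bounded solutions of the heat equation. Such solutions are Gaussian convolutions of their initial values, and hence analytic in $x$. By uniqueness for the two-sided Laplace transform, they are determined by their values at any one time.

If $\mathfrak u(t,\cdot)=m$, then $V(t,\cdot)$ is a multiple of $e^{-mx/2}$, and hence so is $V(0,\cdot)$. If $v(t,\cdot)=0$, then $V\Psi$ is a constant multiple of $V$ at time $t$, and hence at time $0$. ∎

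Suppose that $u$ is not maximally singular on some nonempty open set. Then it is not maximally singular on some open rectangle $I\times J$, and Theorem 3 applies there. We derive a contradiction in each case.

**(a)** Here $\partial_xu_\alpha=0$ on $I\times J$ for all $\alpha\ne0$. Take $\alpha\ne0$ of least order with $\varphi_\alpha\ne0$. Then $Lu_\alpha=0$. By Lemma 8, $u_\alpha(t,x)=\kappa(t)\ne0$ on $I\times G$. This is impossible on the line.

On the circle we get $\kappa'+\kappa\mathfrak u_x=0$. So $\mathfrak u_x$ is independent of $x$, and hence zero, for $t\in I$. By Lemma 8 and uniqueness, $\mathfrak u$ is constant.

We now show by induction on $|\beta|$ that every $u_\beta$ is constant. If this holds at all lower orders, then $Lu_\beta=0$. By analyticity, $u_\beta(t,\cdot)$ equals a constant $\kappa_\beta$ at a fixed $t\in I$. Since $L\kappa_\beta=0$, Lemma 8 and uniqueness give $u_\beta\equiv\kappa_\beta$. Thus $\varphi$ is independent of $x$, a contradiction.

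For the remaining parts, let $\mathcal E$ be the closed subspace of $L^2(I\times J)$ consisting of the functions $F$ with
$$F(t,\cdot)\in\operatorname{span}\{1,\mathfrak u_x(t,\cdot)\}\quad\text{on }J,\text{ for almost every }t\in I.$$
If $v_x=0$ on $I\times J$, then $Lv=v_t+v\mathfrak u_x$ belongs to $\mathcal E$.

**(b)** Here $\partial_xu_k=0$ on $I\times J$, so $g_k=Lu_k\in\mathcal E$ for all $k$. Consider the $e_k$ that are constant in time. Their restrictions to $J$ span an infinite-dimensional space, and so do the restrictions of their $x$-derivatives. This is a contradiction.

**(c)** By Lemma 8, $\mathfrak u_x$ does not vanish identically on $I\times J$. Shrink the rectangle so that $\mathfrak u_x\ne0$ on it. By Lemma 7, $\mathfrak u$ is smooth there.

Put $M_\psi v=\psi v_x$ for transport noise, and $M_\psi v=(\psi v_x)_x$ for viscosity noise. Define
$$v_\psi=\mathcal L^{-1}(M_\psi\mathfrak u,0),\qquad\mathcal B(\psi)=M_\psi v_\psi-v_\psi\partial_xv_\psi.$$
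For a finite sum $\psi=\sum\zeta_ke_k$, equation (9) gives $U_1=v_\psi$ and $LU_2=\mathcal B(\psi)$. Since $\partial_xU_2=0$ on $I\times J$, we have $\mathcal B(\psi)\in\mathcal E$.

The map $\mathcal B$ is continuous into $L^2$ for the norm $\|\psi\|_\infty+\|\psi_x\|_\infty$. The expansion of a test function in the basis $(e_k)$ converges in this norm. Therefore
$$\mathcal B(\psi)\in\mathcal E\qquad\text{for all }\psi\in C_c^\infty(I\times J).$$

Take $\phi=\chi(t)\eta(x)$, with $\chi\in C_c^\infty(I)$ and $0\ne\eta\in C_c^\infty(J)$.

- For transport noise, choose $\psi=L\phi/\mathfrak u_x$. Then $v_\psi=\phi$. Put $F_\eta=\eta\eta'/\mathfrak u_x$.
- For viscosity noise, choose $\psi=(\phi_t-\phi_{xx}+\mathfrak u\phi_x)/\mathfrak u_x$. Then $v_\psi=\phi_x$. Put $F_\eta=(\eta\eta''/\mathfrak u_x)_x$.

In both cases, for each $t\in I$, the function $F_\eta(t,\cdot)$ is not identically zero and is supported in $\operatorname{supp}\eta$. Moreover,
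$$\mathcal B(\psi)=\chi\chi'F_\eta+\chi^2R_\eta,$$
where $R_\eta$ does not depend on $\chi$.

Fix an interval $I'\Subset I$. Choose first $\chi=1$ on $I'$, and then $\chi=e^t$ on $I'$. It follows that
$$F_\eta(t,\cdot)\in\operatorname{span}\{1,\mathfrak u_x(t,\cdot)\}\qquad\text{for almost every }t\in I'.$$
Three choices of $\eta$ with disjoint supports give three linearly independent elements of a space of dimension at most two. This contradiction completes the proof. ∎
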